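\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\core}{core}

\begin{document}

\title[An algebraic cryptanalysis of the Shpilrain-Ushakov protocol]
{A short algebraic cryptanalysis of the Shpilrain-Ushakov protocol}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Matucci proved that, in the Shpilrain-Ushakov key exchange over Thompson's
group $F$, an eavesdropper can always compute one party's private key, and
hence the shared key, in time $O(M\log M)$ for keys of length $M$. We give a
short proof from the defining relations of $F$. It needs neither
piecewise-linear maps nor a description of the normal forms of the keys.
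\end{abstract}

\maketitle

\section{Introduction}

Several key exchange protocols over non-commutative groups hide a public
element $w$ by multiplying it on both sides by secret elements of two
commuting subgroups. Their security requires the \emph{decomposition problem},
that of finding such factors from the product, to be hard. Shpilrain and
Ushakov \cite{su} proposed a protocol of this kind with Thompson's group $F$
as its platform. Matucci \cite{mat} broke it completely: in every instance, the
private key of one of the two parties can be computed from the public data in
almost linear time.

\medskip

We give a simpler proof of Matucci's theorem. We define the \emph{core} of an
element of $F$ by deleting a middle segment of its normal form. If $a$ and $b$
come from the two commuting subgroups, the defining relations show that the
core of $ab$ differs from $a$ by a central element of a copy of $F$. Since $F$
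has trivial center, the core is the secret element $a$. The core of $w$ tells
the eavesdropper which message to turn into such a product $ab$.

\medskip

Section \ref{sec:protocol} describes the protocol. Section \ref{sec:group}
recalls the basic properties of $F$ and proves the two lemmas on cores.
Section \ref{sec:parameters} lists the proposed parameters, and Section
\ref{sec:recover} proves the theorem. The last two sections are not needed for
that proof. They obtain the supplementary attacks of \cite{mat} by the same
method.

\subsection*{History and related works}
The first attacks on the protocol were the length-based ones of Ruinskiy,
Shamir and Tsaban \cite{rst2}, who later also used subgroup distance functions
\cite{rst3}. Both methods are heuristic. The only earlier attack we know that
is proved to succeed always is Matucci's.

Our algorithm is essentially his. The division into two cases, the elements
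$u_1w^{-1}$ and $w^{-1}u_2$, and the idea of reading a key from the two ends
of a normal form all come from \cite{mat}. The inequality in Definition
\ref{def:core} and the index shift \eqref{eq:head} come from
\cite[\S2]{su}, where they serve to show that the two key subgroups commute.

What is new is the proof of correctness. The argument in \cite{mat} realizes
$F$ as a group of homeomorphisms and studies the supports of the key subgroups
$A_s$ and $B_s$. It then returns to words by means of two results of
\cite{su}. One characterizes the normal forms of the elements of $A_s$, and is
obtained by inductions along the rewriting process. The other gives the normal
form of an element of $A_sB_s$. Lemmas \ref{lem:core} and \ref{lem:key} below
replace all of these steps, and the test for membership in $A_sB_s$
disappears. We quote only that normal forms exist, are unique and can be
computed quickly, which the legitimate parties already need in order to run
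the protocol.

\section{The Protocol}\label{sec:protocol}

\subsection*{Public Data}
The parties agree on a group $G$, on subgroups $A$ and $B$ that commute
elementwise, and on an element $w\in G$.

\subsection*{Private Keys}
Alice's key is a pair $(a_1,b_1)\in A\times B$, and Bob's is a pair
$(a_2,b_2)\in A\times B$. They publish, respectively,
\[
u_1=a_1wb_1 \qquad\text{and}\qquad u_2=b_2wa_2 .
\]
Each of them can then compute the shared secret key
\[
K=a_1u_2b_1=b_2u_1a_2 .
\]

\subsection*{Eavesdropper's Data}
Eve knows $G$, $A$, $B$, $w$, $u_1$ and $u_2$.

\section{The Group $F$ and the Subgroups $A,B$}\label{sec:group}

We write $g^h=h^{-1}gh$, and $|v|$ for the number of letters of a word $v$.
Thompson's group is
\[
F=\langle x_0,x_1,x_2,\ldots \mid x_j^{x_i}=x_{j+1}\ \text{ for } i<j\rangle .
\]
Call a positive word $x_{i_1}\cdots x_{i_r}$, possibly empty, \emph{sorted} if
$i_1\le\dots\le i_r$. Every element of $F$ has a unique \emph{normal form}
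\cite{cfp}. This is a word $PQ^{-1}$ with $P,Q$ sorted, such that whenever
$x_i$ occurs in both $P$ and $Q$, the letter $x_{i+1}$ occurs in at least one
of them. As in \cite{su,mat}, running times count an operation on an index as
one step.

\begin{thm}[Shpilrain-Ushakov {\cite[\S4]{su}}]\label{thm:nf}
The normal form of a word of length $n$ in the letters $x_i^{\pm1}$ has length
at most $n$ and can be computed in time $O(n\log n)$. Time $O(n)$ suffices for
a product of two words of the shape $PQ^{-1}$ with $P,Q$ sorted.
\end{thm}

Let $\sigma$ be the \emph{shift} endomorphism $x_i\mapsto x_{i+1}$ of $F$, and
put $F_k=\sigma^k(F)=\langle x_k,x_{k+1},\ldots\rangle$. The defining
relations say that
\begin{equation}\label{eq:shift}
g^{x_i}=\sigma(g)\qquad\text{whenever } g\in F_k \text{ and } i<k .
\end{equation}
The following facts are classical. We include the proof for completeness.

\begin{lem}\label{lem:classical}
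The groups $F_0\supseteq F_1\supseteq\cdots$ are distinct and have trivial
center.
\end{lem}

\begin{proof}
The shift of a normal form is a normal form. Hence $\sigma$ is injective,
fixes only $1$, and does not have $x_0$ in its image. So $F_k\cong F$ and
$x_k\notin F_{k+1}$. Write the normal form of a central element of $F$ as
$x_0^k\,c\,x_0^{-l}$ with $c\in F_1$. Then $c=c^{x_0}=\sigma(c)$, so $c=1$.
Now $x_0^{|k-l|}$ is central and conjugates $x_1$ to $x_{1+|k-l|}$, so $k=l$.
\end{proof}

Fix an integer $s\ge1$. From now on
\[
B=F_{s+1},\qquad A=\{a\in F \mid ab=ba \text{ for all } b\in B\}.
\]
Shpilrain and Ushakov draw their keys from
\[
A_s=\langle x_0x_1^{-1},\ldots,x_0x_s^{-1}\rangle
\qquad\text{and}\qquad
B_s=\langle x_{s+1},\ldots,x_{2s}\rangle .
\]
Clearly $B_s\subseteq B$. Also $A_s\subseteq A$, because by \eqref{eq:shift}
the conjugations by $x_0,\ldots,x_s$ all agree on $B$. It is therefore enough
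to attack keys taken from $A$ and $B$.

\begin{defin}\label{def:core}
The \emph{head} of a sorted word $x_{i_1}\cdots x_{i_r}$ is its longest prefix
$x_{i_1}\cdots x_{i_m}$ such that $i_k<s+k$ for all $k\le m$. If $g\in F$ has
normal form $PQ^{-1}$, and $p,q$ are the heads of $P,Q$, we put
\[
\core(g)=pq^{-1},\qquad d(g)=|p|-|q| .
\]
\end{defin}

\noindent Note that $\core(g^{-1})=\core(g)^{-1}$ and $d(g^{-1})=-d(g)$.

\begin{lem}\label{lem:core}
Every $g\in F$ lies in $B\core(g)B$. If $d(g)\ge0$, then
\[
b^{\core(g)}=\sigma^{d(g)}(b)\qquad\text{for all } b\in B,
\]
and consequently $B^g\subseteq B$.
\end{lem}

\begin{proof}
Keep the notation of the definition, with $p=x_{i_1}\cdots x_{i_m}$. For
$b\in B$ and $1\le k\le m$ we have $\sigma^{k-1}(b)\in F_{s+k}$ and
$i_k<s+k$. Applying \eqref{eq:shift} one letter at a time therefore gives
\begin{equation}\label{eq:head}
b^p=\sigma^{|p|}(b).
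\end{equation}
Since $P$ is sorted and $m$ is maximal, the remaining letters of $P$ lie in
$F_{s+m+1}=\sigma^m(B)=p^{-1}Bp$. Hence $P\in Bp$. The same two statements
hold for $Q$ and $q$, so $g\in Bpq^{-1}B$. Finally, if $d=d(g)\ge 0$, then
$b^p=\sigma^{|q|}(\sigma^d(b))=\sigma^d(b)^q$, which is the required identity.
\end{proof}

\begin{lem}\label{lem:key}
If $a\in A$ and $z\in aB$, then $\core(z)=a$.
\end{lem}

\begin{proof}
As $z^{-1}\in a^{-1}B$, we may pass to inverses and assume $d=d(z)\ge0$. By
Lemma \ref{lem:core}, $\core(z)\in BzB=aB$, say $\core(z)=ac$ with $c\in B$,
and
\[
b^c=b^{ac}=\sigma^d(b)\qquad\text{for all } b\in B .
\]
We now use Lemma \ref{lem:classical} twice. Conjugation by $c$ maps $B$ onto
itself, so $F_{s+1+d}=F_{s+1}$ and $d=0$. Then $c$ is central in $B$, so
$c=1$.
\end{proof}

\section{Suggested Parameters}\label{sec:parameters}

In \cite{su} the elements $w,a_1,b_1,a_2,b_2$ all have normal forms of the
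same length $M$, and the messages are sent in normal form. The recommended
values are $3\le s\le 8$ and $256\le M\le 320$ with $M$ even. None of these
choices affects the correctness of the attack. We measure its cost by the
total length $N$ of the words that Eve is given for $w,u_1,u_2$. For keys of
length $M$ we have $N\le M+3M+3M=7M$.

\section{Recovering the Shared Secret Key}\label{sec:recover}

\begin{thm}[Matucci \cite{mat}]\label{thm:main}
Let $s\ge1$, $w\in F$, $a_1,a_2\in A$ and $b_1,b_2\in B$ be arbitrary. From
$s,w,u_1,u_2$, Eve can deterministically compute the private key of one of the
two parties, and the shared key $K$, in time $O(N\log N)$. In particular the
time is $O(M\log M)$ for the keys of Section \ref{sec:parameters}. The implied
constants do not depend on $s$.
\end{thm}

\noindent To prove this we let Eve compute $d(w)$ and proceed according to its
sign.

\subsection{Recovering Bob's Private Key: $d(w)\ge0$}
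By Lemma \ref{lem:core} we have $w^{-1}b_2w\in B$, so
$w^{-1}u_2=(w^{-1}b_2w)\,a_2\in a_2B$. Lemma \ref{lem:key} gives
\[
a_2=\core(w^{-1}u_2),\qquad b_2=u_2a_2^{-1}w^{-1},\qquad K=b_2u_1a_2 .
\]

\subsection{Recovering Alice's Private Key: $d(w)\le0$}\label{sec:alice}
By Lemma \ref{lem:core} for $w^{-1}$ we have $wb_1w^{-1}\in B$, so
$u_1w^{-1}=a_1(wb_1w^{-1})\in a_1B$. Lemma \ref{lem:key} gives
\[
a_1=\core(u_1w^{-1}),\qquad b_1=w^{-1}a_1^{-1}u_1,\qquad K=a_1u_2b_1 .
\]

\subsection{Complexity of the attack}
Both $\core(g)$ and $d(g)$ are found by one scan from each end of the normal
form of $g$. Eve does this for two elements, and she computes a bounded number
of normal forms of words of length $O(N)$. By Theorem \ref{thm:nf} the total
time is $O(N\log N)$. This proves Theorem \ref{thm:main}. \qed

\begin{rem}
If $w,u_1,u_2$ are given in normal form, the second part of Theorem
\ref{thm:nf} applies to every multiplication above, and the time is $O(N)$.
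The same saving is available for the algorithm of \cite{mat}.
\end{rem}

\begin{rem}
For a small example take $s=3$, $w=x_0x_1$, $a_2=x_0x_2^{-1}$ and $b_2=x_4$,
so that Bob sends $u_2=x_0^2x_6$. Eve finds $d(w)=2$ and computes the normal
form $w^{-1}u_2=x_0x_7x_2^{-1}$. Since $7\ge s+2$, its core is $x_0x_2^{-1}$.
\end{rem}

\section{Attacking the Other Party}\label{sec:other}

Matucci \cite[\S\S6--7]{mat} also showed that Eve can decompose whichever
message she likes, although the pair she finds need not be the original one.
He used transitivity and extension properties of piecewise-linear maps. Cores
give an explicit formula instead.

\begin{prop}\label{prop:other}
Given $w\in F$ and $u\in AwB$ as words of total length $N$, one can compute
$a\in A$ and $b\in B$ with $u=awb$ in time $O(N\log N)$.
\end{prop}

\begin{proof}
Section \ref{sec:alice} covers the case $d(w)\le0$, so let $d(w)>0$. By Lemmas
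\ref{lem:classical} and \ref{lem:core}, $B^w$ is a proper subgroup of $B$. So
is $B^u$, which is conjugate to $B^w$ by an element of $B$. Hence $d(u)>0$,
since otherwise Lemma \ref{lem:core} for $u^{-1}$ would give $B\subseteq B^u$.

By Lemma \ref{lem:core} and \eqref{eq:shift}, the conjugations by
$\core(u)\,x_{s+1}^{d(w)}$ and by $\core(w)\,x_{s+1}^{d(u)}$ both agree with
$\sigma^{d(u)+d(w)}$ on $B$. Therefore
\[
a=\core(u)\,x_{s+1}^{\,d(w)-d(u)}\,\core(w)^{-1}
\]
lies in $A$. For $g\in\{u,w\}$, Lemma \ref{lem:core} gives
$g\in B\core(g)B=\core(g)B$. Thus $awB=a\core(w)B=\core(u)B=uB$, and
$b=w^{-1}a^{-1}u$ lies in $B$. All the words involved have length $O(N)$, so
Theorem \ref{thm:nf} gives the time bound.
\end{proof}

As observed in \cite{su2}, any decomposition serves as well as the private
key. Indeed, if $u_1=awb$ with $a\in A$ and $b\in B$, then
$au_2b=b_2(awb)a_2=K$. To attack Bob instead, Eve applies the proposition to
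$u_2^{-1}\in Aw^{-1}B$. She obtains $u_2=b^{-1}wa^{-1}$, and then
$K=b^{-1}u_1a^{-1}$.

\section{Comments on an Alternative Protocol}\label{sec:alternative}

In the variant modelled on Ko, Lee et al.\ \cite{kolee}, Alice sends
$u_1=a_1wa_2$ with $a_1,a_2\in A$, Bob sends $u_2=b_1wb_2$ with
$b_1,b_2\in B$, and the shared key is $K=a_1u_2a_2$. The attack in
\cite[\S8.2]{mat} again relies on transitivity. It is known that protocols of
this type fail when a key subgroup is normal \cite{shp}. The one-sided
inclusion of Lemma \ref{lem:core} is enough to have the same effect.

\begin{prop}
In this variant, $K=u_1w^{-1}u_2$ if $d(w)\ge0$, and $K=u_2w^{-1}u_1$ if
$d(w)\le0$.
\end{prop}

\begin{proof}
If $d(w)\ge0$, then $w^{-1}u_2=(w^{-1}b_1w)b_2$ lies in $B$ and commutes with
$a_2$. So $u_1w^{-1}u_2=a_1w(w^{-1}u_2)a_2=K$. If $d(w)\le0$, then
$u_2w^{-1}=b_1(wb_2w^{-1})$ lies in $B$ and commutes with $a_1$. So
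$u_2w^{-1}u_1=a_1(u_2w^{-1})wa_2=K$.
\end{proof}

\end{document}
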